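\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\stm}[2]{\bigskip\noindent #1 .- {\itshape #2}\bigskip}
\newcommand{\pf}{\noindent Proof .- }
\newcommand{\fin}{\hfill$\Box$\bigskip}

\begin{document}

\title{A spectral inequality for intersecting interfaces\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract .- We prove a spectral inequality of Lebeau-Robbiano type for elliptic operators whose coefficients jump across interfaces that meet the boundary or one another. The null controllability of the heat equation follows, from any open set and in any time, for anisotropic piecewise Lipschitz media with an interface transversal to the boundary, for isotropic piecewise Lipschitz media on curved polyhedral partitions in dimension three, and for anisotropic piecewise constant media on polyhedral partitions in any dimension. The sign and the size of the jumps are arbitrary.

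\bigskip

R\'esum\'e .- Nous d\'emontrons une in\'egalit\'e spectrale pour des op\'erateurs elliptiques dont les coefficients sautent \`a travers des interfaces qui se rencontrent ou qui atteignent le bord. Il en r\'esulte la contr\^olabilit\'e \`a z\'ero de l'\'equation de la chaleur et la d\'ecroissance logarithmique des ondes amorties.

\section{Introduction and main results}

This article deals with sums of eigenfunctions in a medium made of several materials. Let $\Omega$ be a bounded connected open subset of $\R^d$, $d\geq3$. Let $A$ be a real symmetric matrix field and $\rho$ a function, both measurable, with $\kappa^{-1}I\leq A\leq\kappa I$ and $\kappa^{-1}\leq\rho\leq\kappa$. In $L^2(\Omega,\rho\,dx)$ we set
\[
\PP=-\rho^{-1}\dv(A\nabla\,\cdot\,)\ ,\qquad D(\PP)=\{v\in H_0^1(\Omega);\ \PP v\in L^2(\Omega)\}\ .
\]
This operator has an orthonormal basis of eigenfunctions $\Phi_j$, with eigenvalues $0<\lambda_1\leq\lambda_2\leq\dots\rightarrow+\infty$.

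A \emph{chart} at $p\in\overline\Omega$ is a bi-Lipschitz map $F$ from a neighborhood of $p$ onto a ball centered at $F(p)=0$. In the chart, $A$ and $\rho$ become $DF\,A\,DF^{T}/|\det DF|$ and $\rho/|\det DF|$. We keep the same letters for them and for the image of $\Omega$, and all sets are intersected with the ball. We distinguish three kinds of points.

\begin{itemize}
\item $p$ is \emph{regular} if, in some chart, either $\Omega$ is the ball and $A,\rho$ are Lipschitz on each side of $\{x_d=0\}$, or $\Omega=\{x_d>0\}$ and $A,\rho$ are Lipschitz there.

\item A point $p$ which is not regular is an \emph{edge point} if, in some chart, $A,\rho$ are Lipschitz on each $\Sigma_j\times\R^{d-2}$, where $\Sigma_1,\dots,\Sigma_N$ are consecutive open sectors of $\R^2$, the sides of $\Sigma_j$ being directed by $e_{j-1}$ and $e_j$. We ask that either $e_N=e_0$ and $\Omega$ is the ball (\emph{inner} edge point), or $\Omega$ is the dihedron, of opening less than $2\pi$, filled by these sectors (\emph{boundary} edge point).

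\item Any other point $p$ is a \emph{vertex} if, in some chart, $\Omega$ is a cone with apex $0$ which, up to a null set, is a finite union of open cones with apex $0$ on each of which $A,\rho$ are Lipschitz.
\end{itemize}

Our geometric assumption reads
\begin{center}
(H)\quad apart from finitely many vertices, every point of $\overline\Omega$\\ is regular or is an edge point.
\end{center}

At an edge point, let $M_j$ be the upper left $2\times2$ block of the limit of $A$ at $0$ from $\Sigma_j\times\R^{d-2}$. Put $|y|_j=|M_j^{-1/2}y|$ for $y\in\R^2$, and let $\alpha_j$ be the opening of $M_j^{-1/2}\Sigma_j$. If $p$ is an inner edge point, we define
\[
h=\sum_{j=1}^N\ln\frac{|e_j|_j}{|e_{j-1}|_j}\ ,\qquad
K(p)=\inf\Big\{K>1;\ |h|<\sum_{j=1}^N\int_0^{\alpha_j}\tan(K\theta)\,d\theta\Big\}\ ,
\]
where the integral is $+\infty$ when $K\alpha_j\geq\pi/2$. Any chart as above may be used. At boundary edge points we put $K(p)=1$. Notice that
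\begin{equation}
K(p)=1\ \text{ if }h=0\ ,\qquad K(p)\leq\max\Big(1,\frac{\pi}{2\max_j\alpha_j}\Big)\ .\tag{1.1}
\end{equation}

We can now state the two spectral inequalities.

\stm{Theorem 1.1}{Assume (H), and let $\omega\subset\Omega$ be open and nonempty. There are $C>0$ and $\sigma>1/2$ such that
\begin{equation}
\sum_{\lambda_j\leq\Lambda}|a_j|^2\leq Ce^{C\Lambda^\sigma}\int_\omega\Big|\sum_{\lambda_j\leq\Lambda}a_j\Phi_j\Big|^2\tag{1.2}
\end{equation}
for all $\Lambda>0$ and all real numbers $a_j$. One can take any $\sigma>1/2$ such that $K(p)<2\sigma$ at every inner edge point. If $K(p)<2$ at every inner edge point, one can take some $\sigma<1$.}

\stm{Theorem 1.2}{Assume that $\Omega$ is the interior of a polyhedron triangulated by finitely many $d$-simplices, and that $A,\rho$ are constant in each of them. Then (1.2) holds for every nonempty open $\omega\subset\Omega$ and every $\sigma>1/2$.}

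Here are the main cases of Theorem 1.1. The coefficients are piecewise Lipschitz in all of them.

\begin{description}
\item[(a)] $\Omega$ is smooth, and the interfaces are disjoint smooth hypersurfaces which meet $\partial\Omega$ transversally or not at all. There is no inner edge point. So every $\sigma>1/2$ is allowed, for any matrix $A$ and in any dimension.

\item[(b)] $d=3$, the partition is the image of a finite triangulation by a bi-Lipschitz map which is $C^2$ on each closed simplex, and $A$ is scalar. Then $|y|_j$ is, up to a factor depending only on $j$, the Euclidean distance from $DF^{-1}(y,0)$ to the tangent of the edge, the differential being taken at $0$ from the $j$-th sector. Consecutive differentials agree on their common face, so $h=0$. Again every $\sigma>1/2$ is allowed.

\item[(c)] The partition is as in (b) and $A$ is a matrix. By (1.1), some $\sigma<1$ is allowed if at each inner edge point one of the $\alpha_j$ exceeds $\pi/4$. This always holds at a T-junction, where one opening is $\pi$. It also holds at a triple junction when the eigenvalues of each matrix $A(x)$ have ratio at most $17$. Indeed one Euclidean opening is at least $2\pi/3$, and $\tan(\pi/3)/\sqrt{17}>\tan(\pi/8)$.
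\end{description}

For smooth coefficients, (1.2) holds with $\sigma=1/2$ and comes from Carleman estimates for $-\partial_s^2+\PP$ (see \cite{LR}, \cite{JL}, \cite{LZ}). To reach an edge, we borrow the idea by which Buffe and Phung \cite{BP} treated the degenerate point of $-\partial_x(x^\alpha\partial_x)$. Their weight is the sum of a power of the distance to the singularity and of a much weaker term in the variable that runs along it. A Hardy inequality takes over close to the singularity, and the outcome is an exponent between $1/2$ and $1$, which is enough for control. Our weight (2.3.1) has the same decoupled form, and the Poincar\'e inequality in a thin tube replaces the Hardy inequality. What is new is the transversal part of the weight. It has a valley along each interface, and such a valley gives a Carleman estimate whatever the jump of $A$ is. The number $K(p)$ is the degree of homogeneity beyond which our construction closes up around the edge.

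\bigskip

We give two applications.

\stm{Theorem 1.3}{Assume either (H) with $K(p)<2$ at every inner edge point, or the hypothesis of Theorem 1.2. Let $\omega\subset\Omega$ be open and nonempty, $T>0$, and $E\subset(0,T)$ of positive measure. For each $y^0\in L^2(\Omega)$ one can find $f\in L^2(\omega\times E)$ for which the solution of
\[
\left\{\begin{array}{ll}
\rho\,\partial_ty-\dv(A\nabla y)=1_{\omega\times E}f & \text{in }\Omega\times(0,T)\ ,\\
y=0 & \text{on }\partial\Omega\times(0,T)\ ,\\
y(\cdot,0)=y^0 & \text{in }\Omega\ ,
\end{array}\right.
\]
vanishes at time $T$. If $E=(0,T)$ and $\sigma<1$ is an exponent for which (1.2) holds, one can achieve $\|f\|_{L^2}\leq C\exp(CT^{-\sigma/(1-\sigma)})\|y^0\|_{L^2}$, with $C$ independent of $T$.}

\stm{Theorem 1.4}{Let $\omega$ and $\sigma$ be as in Theorem 1.1 or in Theorem 1.2. The solutions of $\partial_t^2w+\PP w+1_\omega\partial_tw=0$ satisfy, for $t\geq0$,
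\[
\|(w,\partial_tw)(t)\|_{H_0^1\times L^2}\leq\frac{C}{(\ln(2+t))^{1/(2\sigma)}}\,\|(w,\partial_tw)(0)\|_{D(\PP)\times H_0^1}\ .
\]}

Null controllability with smooth coefficients goes back to \cite{LR} and \cite{FI}. In one dimension, measurable coefficients suffice \cite{AE}. In higher dimension, a scalar coefficient jumping across a smooth interface was treated in \cite{DOP} under a sign condition on the jump, which Le Rousseau and Robbiano removed in \cite{LRR1}, \cite{LRR2}. Elliptic Carleman estimates for matrix jumps are proved in \cite{LL}, \cite{BL}, and in \cite{DFLVW} for piecewise Lipschitz coefficients. We refer to \cite{Be} for the decay of waves. These works concern interfaces which stay away from each other and from the boundary.

The case of an interface reaching the boundary was pointed out as an open problem in \cite{BDL}. The closest earlier results that we know are \cite{BDL} and \cite{BDT}. They deal with stratified cylinders, in which a flat interface meets the boundary at a right angle and the matrix has a compatible block structure. For the Laplacian, some nonsmooth domains, including Lipschitz polyhedra, are treated in \cite{AEWZ} (see also \cite{Ba}). Case (a) settles the transversal problem without any assumption on the angle or on the structure of $A$.

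Some questions are left open. We do not reach $\sigma=1/2$, and we do not treat tangential contacts. Outside the setting of Theorem 1.2, we do not know whether null controllability holds when $K(p)\geq2$, and for $d\geq4$ assumption (H) excludes singular strata of dimension $1,\dots,d-3$.

\bigskip

Section 2 contains the local inequalities and the proofs of Theorems 1.1 and 1.2. Theorems 1.3 and 1.4 are deduced in Section 3.

\section{Key inequalities}

We first state the tools, then use them near the singular set. The Carleman estimate and the existence of the weight are proved last.

Put $n=d+1$, $X=(s,x)$, $Z=\R\times\Omega$ and
\[
\QQ=-\dv_X(\A\nabla_X\,\cdot\,)=\rho\,(-\partial_s^2+\PP)\ ,\qquad\A=\operatorname{diag}(\rho,A)\ .
\]
A \emph{solution} in an open set $\mathcal O\subset\R^n$ is a function $U$ such that $\chi U\in H_0^1(Z)$ for all $\chi\in C_c^\infty(\mathcal O)$ and $\QQ U=0$ in $\mathcal O\cap Z$. It is extended by zero outside $Z$. Charts act on $x$ only and preserve this notion. The positive constants $c,C$ may change from line to line.

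\subsection{Poincar\'e inequality and thin tubes}

A solution is continuous in $\mathcal O\cap Z$ and satisfies the De Giorgi-Moser bound \cite[Chapter 8]{GT}
\begin{equation}
\sup_{B(X,r/2)}|U|\leq Cr^{-n/2}\|U\|_{L^2(B(X,r))}\qquad\text{if }B(X,r)\subset\mathcal O\ .\tag{2.1.1}
\end{equation}
For $w$ Lipschitz with compact support in $\mathcal O$, the test function $w^2U$ gives the Caccioppoli identity
\begin{equation}
\int\A\nabla(wU)\cdot\nabla(wU)=\int U^2\,\A\nabla w\cdot\nabla w\ .\tag{2.1.2}
\end{equation}

\stm{Lemma 2.1}{Write $X=(y,z)\in\R^k\times\R^{n-k}$, with $1\leq k<n$. Let $U$ be a solution in $\mathcal T=\{|y|<3R,\ |z|<DR\}$, with $D\geq4$. Then
\[
\sup_{|y|\leq R}|U(y,0)|\leq C\sup_{\mathcal T\cap\{|y|>2R\}}|U|+Ce^{-cD}\sup_{\mathcal T}|U|\ ,
\]
where $c,C$ depend only on $n$ and on the ellipticity constant.}

\pf We may take $R=1$. Use (2.1.2) with $w=\chi_1(y)\chi_2(z)e^{-2c|z|}$, where the cutoffs have bounded gradients and are equal to $1$ for $|y|\leq2$ and for $|z|\leq D-1$. The Poincar\'e inequality in $y$ gives
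\[
\int w^2U^2\leq Cc^2\int w^2U^2+C\int_{\mathcal T\cap(\{|y|>2\}\cup\{|z|>D-1\})}e^{-4c|z|}U^2\ .
\]
Fix $c$ so small that the first term on the right is absorbed, and apply (2.1.1) in $B(0,2)$.\fin

Away from edges and vertices, we rely on the following known result \cite{CW}, which rests on the Carleman estimate of \cite{DFLVW}.

\stm{Lemma 2.2}{Let $\A$ be real, symmetric and uniformly elliptic in a ball $B$, and Lipschitz on each side of a hyperplane. For balls $B'\subset B''\Subset B$ there are $C>0$ and $\theta\in(0,1)$ such that $\|U\|_{L^2(B'')}\leq C\|U\|_{L^2(B')}^\theta\|U\|_{L^2(B)}^{1-\theta}$ whenever $\dv(\A\nabla U)=0$ in $B$.}

A flat piece of the boundary can be seen as an interface. Indeed, if $J$ is the orthogonal reflection in it, the odd extension of a solution solves the equation in which $\A$ is extended by $J(\A\circ J)J$.

\subsection{Carleman estimate and weight near an edge}

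Let $B$ be the unit ball of $\R^n$, $B_r=rB$, and $\nu=(0,\dots,0,1)$. The \emph{pieces} of $B$ are either $B$ alone, or the half-balls $B^\pm=B\cap\{\pm X_n>0\}$. Here $\A$ is any real symmetric matrix field, Lipschitz on each piece, and $\QQ=-\dv(\A\nabla\,\cdot\,)$. Let $\varphi$ be continuous on $B$ and $C^3$ on each piece, and put
\[
H(\xi)=\frac{\varphi''(\A\xi,\A\xi)}{\A\xi\cdot\xi}\ ,\qquad\xi\neq0\ .
\]
We call $(\A,\varphi)$ \emph{$L$-admissible} if the following holds. On each piece, $L^{-1}I\leq\A\leq LI$, the derivatives of $\varphi$ of orders $1,2,3$ are bounded by $L$, $|\nabla\varphi|\geq1/L$, and
\begin{equation}
H(\xi)+H(\nabla\varphi)\geq1/L\qquad\text{whenever }\A\nabla\varphi\cdot\xi=0\ ,\ \xi\neq0\ .\tag{2.2.1}
\end{equation}
If there are two pieces, we also require the \emph{valley condition}
\begin{equation}
\pm\A\nabla\varphi\cdot\nu\geq1/L\qquad\text{on }\{X_n=0\}\text{, for the traces from }B^\pm\ .\tag{2.2.2}
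\end{equation}
A perturbation of $\A$ which is small in $L^\infty$, together with a perturbation of $\nabla\varphi$ which is small in $C^2$, leaves the pair $2L$-admissible. The required smallness depends only on $n$ and $L$.

\stm{Theorem 2.1}{There are $\varepsilon,t_0,C>0$, depending only on $n$ and $L$, with the following property. Let $(\A,\varphi)$ be $L$-admissible, the Lipschitz constant of $\A$ on each piece being at most $\varepsilon$. Let $v\in H^1(B)$, $f\in L^2(B)$ and a vector field $F$, of class $H^1$ on each piece, be supported in $B_{3/4}$ and satisfy $\QQ v=f+\dv F$ in $B$. Then, for $t\geq t_0$,
\[
t^{1/2}\big\|e^{t\varphi}(|\nabla v|+t|v|)\big\|_{L^2(B)}\leq C\big\|e^{t\varphi}(|f|+t|F|+|\dv_*F|)\big\|_{L^2(B)}\ ,
\]
where $\dv_*$ is the divergence computed piece by piece.}

We shall use it as a maximum principle.

\stm{Corollary 2.1}{After decreasing $\varepsilon$ and increasing $t_0\geq1$, still in terms of $n$ and $L$ only, every $U\in H^1(B)$ with $\QQ U=0$ satisfies
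\[
\sup_{B_{1/4}}e^{t\varphi}|U|\leq\frac12\sup_Be^{t\varphi}|U|\qquad\text{for }t\geq t_0\ .
\]}

\pf Let $S$ be the supremum on the right and let $X_0\in B_{1/4}$. For a small $c=c(n,L)$, the weight $\psi=\varphi-c|X-X_0|^2$ is $2L$-admissible. Take $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. We apply Theorem 2.1 with the weight $\psi$ to
\[
v=\chi U\ ,\qquad f=-\A\nabla U\cdot\nabla\chi\ ,\qquad F=-U\A\nabla\chi\ .
\]
On the support of $\nabla\chi$ we have $\psi\leq\varphi-c/16$, and (2.1.2) gives $\|e^{t\varphi}\nabla U\|_{L^2(B_{3/4})}\leq CtS$. Hence $\|e^{t\psi}\chi U\|_{L^2}\leq Ce^{-ct/16}S$. By (2.1.1) in $B(X_0,1/t)$,
\[
e^{t\varphi(X_0)}|U(X_0)|\leq Ct^{n/2}e^{-ct/16}S\ ,
\]
which is at most $S/2$ for large $t$.\fin

In the chart of an edge point we write $X=(y,z)$, with $y=(x_1,x_2)$ and $z=(x_3,\dots,x_d,s)$. Let $\A_j$ be the limit of $\A$ at $x=0$ from $\Sigma_j\times\R^{n-2}$.

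\stm{Lemma 2.3}{Let $p$ be an edge point and $K>K(p)$. There is a continuous function $\phi(y)$ on $\bigcup_j\overline{\Sigma_j}$, homogeneous of degree $K$, which is positive and smooth on each $\overline{\Sigma_j}\setminus\{0\}$ and has the following properties for $y\neq0$.
\begin{description}
\item[$(i)$] For the pair $(\A_j,\phi)$ on $\overline{\Sigma_j}\times\R^{n-2}$, one has $H(\xi)+H(\nabla\phi)>0$ whenever $\A_j\nabla\phi\cdot\xi=0$, $\xi\neq0$.
\item[$(ii)$] On both faces of $\Sigma_j\times\R^{n-2}$, the vector $\A_j\nabla\phi$ points strictly inwards.
\end{description}}

\subsection{Inequalities near edges and vertices}

Let $\mathcal R$ be the set of regular points. It is relatively open in $\overline\Omega$. Under the hypothesis of Theorem 1.1 or of Theorem 1.2, the relatively closed set $\Omega\setminus\mathcal R$ has zero $(d-1)$-dimensional measure. So $\mathcal R\cap\Omega$ is connected and dense in $\Omega$, and $\mathcal R$ is connected.

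Fix a ball $B_0\subset(-2,2)\times(\mathcal R\cap\Omega)$, and let $\mathcal X_\tau$ be the set of solutions $U$ in $(-2,2)\times\R^d$ such that
\[
|U|\leq1\ \text{ everywhere ,}\qquad|U|\leq e^{-\tau}\ \text{ on }B_0\ .
\]
For $0<\gamma\leq1$, a point of $(-2,2)\times\overline\Omega$ is called \emph{$\gamma$-small} if there are $c,\tau_0>0$ and a neighborhood of the point on which $|U|\leq\exp(-c\tau^\gamma)$ for all $\tau\geq\tau_0$ and all $U\in\mathcal X_\tau$. Such a bound is then uniform on compact sets of $\gamma$-small points.

\stm{Proposition 2.1}{Every point of $(-2,2)\times\mathcal R$ is $1$-small.}

\pf The $1$-small points form a nonempty open subset of this connected set. Let $X$ be a point of its closure. Work in a chart at $X$, after an odd reflection if $X$ lies on the boundary. Every small ball $B''$ centered at $X$ contains a ball $B'$ on which $|U|\leq e^{-c\tau}$. By Lemma 2.2 and (2.1.1), $X$ is $1$-small.\fin

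The next proposition is the main step of the paper.

\stm{Proposition 2.2}{If $p$ is an edge point, the points $(s,p)$, $|s|<2$, are $\gamma$-small for every $\gamma<1/K(p)$.}

\pf We use the coordinates $(y,z)$, centered at the point under study. Choose $K$ with $K(p)<K<1/\gamma$, and let $\phi$ be given by Lemma 2.3. Choose an even integer $m\geq4$ so large that
\[
\theta:=K(1-\gamma)/m\qquad\text{satisfies}\qquad\epsilon_0:=1-K\gamma-\theta>0\ .
\]
Let $\delta_0>0$ be small, and let $\delta_1>0$ be small in terms of $\delta_0$. For $|z_0|\leq\delta_0$ and a large parameter $\lambda$, our weight is
\begin{equation}
\varphi(y,z)=\lambda\phi(y)-\lambda|z-z_0|^m\ .\tag{2.3.1}
\end{equation}
Let $U\in\mathcal X_\tau$, $\mathcal C=\{|y|<\delta_1,\ |z-z_0|<\delta_0\}$ and $S=\sup_{\mathcal C\cap Z}e^\varphi|U|$. We claim that, for $X=(y,z)\in\mathcal C\cap Z$,
\begin{equation}
e^{\varphi(X)}|U(X)|\leq S/2\qquad\text{if }|y|\leq\delta_1/2\text{ and }\varphi(X)\geq-\lambda^\gamma\ .\tag{2.3.2}
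\end{equation}
Fix such a point. Put $r=|y|$ and $\bar r=\max(r,\lambda^{-1/K})$.

\medskip\noindent\textit{Step 1: The tangential part of the weight is weak.} Since $\varphi(X)\geq-\lambda^\gamma$,
\[
|z-z_0|^m\leq Cr^K+\lambda^{\gamma-1}\leq C\bar r^{K(1-\gamma)}\ .
\]
Thus $|z-z_0|\leq C\bar r^\theta\leq\delta_0/2$. For $|z'-z|\leq\bar r^\theta$ and $i=1,2,3$, it follows that
\begin{equation}
\bar r^{\,i-K}\,\big|\nabla^i|z'-z_0|^m\big|\leq C\bar r^{\,i-K+\theta(m-i)}\leq C\bar r^{\,\epsilon_0}\ ,\tag{2.3.3}
\end{equation}
because $\theta<1$ and the exponent is $\epsilon_0$ when $i=1$.

\medskip\noindent\textit{Step 2: Away from the edge.} There is $\varrho\in(0,1/4)$, depending only on the sectors, such that for $r>0$ the point $X$ lies in $B(X_1,r_1/4)$, where $r_1\in\{\varrho r,\varrho r/4\}$ and the ball $B(X_1,r_1)$ either meets no face, or is centered on a face and meets no other one. This ball is contained in $B(X,r/2)\subset\mathcal C$.

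Map it onto $B$ by a similarity. If the face belongs to the boundary, extend $U$ oddly and the weight evenly. By Lemma 2.3, homogeneity and compactness, the frozen matrices $\A_j$ and the function $r^{-K}\phi$ give an $L$-admissible pair, with $L$ independent of $X$, $\delta_0$, $\delta_1$ and $\lambda$. The true matrix differs from the frozen one by $O(\delta_0)$, and its Lipschitz constant on each piece is now $O(r)$. Let $t_0$ be given by Corollary 2.1 for $2L$, and assume
\[
t:=\lambda r^K\geq t_0\ .
\]
Then $\bar r=r$. By (2.3.3), $\varphi/t$ and $r^{-K}\phi$ have gradients which differ by $O(r^{\epsilon_0})$ in $C^2$ on each piece. So, if $\delta_0$ and $\delta_1$ are small, Corollary 2.1 applies to $(\A,\varphi/t)$ and gives (2.3.2).

\medskip\noindent\textit{Step 3: Close to the edge.} Assume now $\lambda r^K<t_0$. We use Lemma 2.1 in the tube centered at $(0,z)$ with $R=R_1\lambda^{-1/K}$, where $R_1\geq t_0^{1/K}$ and $D$ are constants. Here $\lambda\bar r^K\leq t_0$. So for large $\lambda$ the tube lies in $\mathcal C$, and by (2.3.3) the second term of (2.3.1) varies by at most $1$ on it. At a point $(y',z')$ of the tube, we therefore have
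\[
e^{\varphi(X)}|U(y',z')|\leq e^{Ct_0+1-c\lambda|y'|^K}S\ .
\]
Lemma 2.1 yields $e^{\varphi(X)}|U(X)|\leq Ce^{Ct_0}(e^{-cR_1^K}+e^{-cD})S$. We fix $R_1$ and $D$ so that this is at most $S/2$, and only then take $\lambda$ large. The claim is proved.

\medskip\noindent\textit{Step 4: Conclusion.} The points of the chart with $y\neq0$ are regular. By Proposition 2.1, $|U|\leq e^{-c\tau}$ on $\mathcal C\cap\{|y|\geq\delta_1/2\}$, uniformly in $z_0$. Since $S$ is finite, (2.3.2) implies
\[
S\leq\max\big(e^{C\lambda-c\tau},e^{-\lambda^\gamma}\big)\ .
\]
With $\lambda=c'\tau$ and $c'$ small, we get $S\leq e^{-\lambda^\gamma}$. As $\varphi(y,z_0)\geq0$, this gives $|U(y,z_0)|\leq e^{-\lambda^\gamma}$ for all $|y|<\delta_1$ and $|z_0|\leq\delta_0$.\fin

For piecewise constant coefficients, the weight can be replaced by the invariance under dilations, a standard tool for corner problems since \cite{Ko}.

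\stm{Proposition 2.3}{Under the hypothesis of Theorem 1.2, every point of $(-2,2)\times\overline\Omega$ is $\gamma$-small for every $\gamma<1$.}

\pf We argue by induction on the codimension $k$ of the open face of the triangulation which contains the $x$-component of the point. For $k\leq1$, Proposition 2.1 applies. Let $k\geq2$ and $\gamma<\gamma'<1$. Take orthonormal coordinates $(y,z)\in\R^k\times\R^{n-k}$ centered at the point, with $y$ normal to the face. In a ball of radius $3\delta$, the set $Z$ and the matrix $\A$ do not depend on $z$ and are invariant under the dilations of $y$. By induction, the points of $\overline Z$ in this ball with $y\neq0$ are $\gamma'$-small.

Fix $X_0=(0,z_0)$ with $|z_0|\leq\delta$, and let $\Theta=(X-X_0)\cdot\nabla$. The dilates of a solution $W$ about $X_0$ are solutions. Their difference quotients converge to $\Theta W$ locally in $L^2$, hence locally in $H^1$ and uniformly, by (2.1.2) and (2.1.1). So $\Theta W$ is a solution, and (2.1.2) gives
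\[
\|\Theta W\|_{L^2(B(X_0,re^{-a}))}\leq\frac Ca\|W\|_{L^2(B(X_0,r))}\qquad\text{for }a>0\ ,\ r\leq\delta\ .
\]
For $U\in\mathcal X_\tau$ and a unit vector $\vartheta\in\R^k$, put $g(t)=U(\delta e^{-t}\vartheta,z_0)$. We use the last inequality $j$ times with $a=(t-1)/j$, and then (2.1.1). This yields
\[
|g^{(j)}(t)|\leq Ce^{nt/2}(Cj/t)^j\qquad\text{for }t\geq2\ ,\ j\geq1\ .
\]
Hence, for some $c_0\in(0,1/2)$, the function $e^{-n\zeta}g(\zeta)$ is holomorphic and uniformly bounded in the discs $|\zeta-t|<c_0t$, $t\geq2$. By the two-constants theorem, a bound $\eta$ for it on $[(1-c_0/2)t,t]$ gives a bound $C\eta^\theta$ on $[t,(1+c_0/2)t]$, with $C$ and $\theta\in(0,1)$ independent of $t$. On $[2,3]$ we know that $|g|\leq\exp(-c\tau^{\gamma'})$. After $O(\ln t)$ steps we obtain
\[
|g(t)|\leq Ce^{nt}\exp(-c\,t^{-C}\tau^{\gamma'})\ .
\]
We use this for $t\leq\ln\tau$. It shows that $|U|\leq e^{-\tau^\gamma}$ for $\delta/\tau\leq|y|\leq\delta e^{-2}$, $|z|\leq\delta$ and large $\tau$. Lemma 2.1, with $R=\delta/\tau$ and $D=\tau/2$, then gives $|U|\leq Ce^{-\tau^\gamma}+Ce^{-c\tau}$ for $|y|\leq\delta/\tau$, $|z|\leq\delta/2$.\fin

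The vertices of Theorem 1.1 are handled by the classical multiplier method for waves (see \cite{Li}), and they need no condition on $A$. We write $\|\cdot\|$ for the norm of $L^2(\Omega,\rho\,dx)$.

\stm{Proposition 2.4}{Assume (H). There are $T\geq1$, $C>0$ and a neighborhood $\mathcal N$ of the vertices such that, for every finite sum $u$ of eigenfunctions, $w(t)=\PP^{-1/2}\sin(t\PP^{1/2})u$ satisfies
\[
\|u\|^2\leq C\int_0^T\int_{\Omega\setminus\mathcal N}\big(|\partial_tw|^2+|\nabla w|^2+|w|^2\big)\ .
\]}

\pf In the chart of a vertex, take $\chi\in C_c^\infty(\{|x|<2\delta\})$ equal to $1$ for $|x|\leq\delta$. The flow $\Psi_a$ of $V=\chi(x)x$ moves points along rays, so it preserves $\Omega$ and each of the cones. For $v\in D(\PP)$ put $v_a=v\circ\Psi_a\in H_0^1(\Omega)$. A change of variables in the term containing $v_{-a}$ gives
\[
\int\rho\,\PP v\,(v_a-v_{-a})=\int(A-A_a)\nabla v\cdot\nabla v_a\ ,
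\]
where $A_a=\det(D\Psi_a)\,D\Psi_a^{-1}(A\circ\Psi_a)D\Psi_a^{-T}$. The quotient $(A_a-A)/a$ is bounded and tends almost everywhere to a matrix $\dot A$ as $a\rightarrow0$. This proves the first identity below. The second one, for $v\in H_0^1(\Omega)$, is obtained in the same way from $\rho_a=\det(D\Psi_a)\,\rho\circ\Psi_a$:
\[
2\int\rho\,\PP v\;V\cdot\nabla v=-\int\dot A\nabla v\cdot\nabla v\ ,\qquad2\int\rho\,v\;V\cdot\nabla v=-\int\dot\rho\,v^2\ .
\]
For $|x|<\delta$ we have $\dot A=(d-2)A+O(|x|)$ and $\dot\rho=d\,\rho+O(|x|)$.

Let $\mathbf e=\rho|\partial_tw|^2+A\nabla w\cdot\nabla w$, so that $\int_\Omega\mathbf e=\|u\|^2$ at all times. The quantity $I(t)=\int\rho\,\partial_tw\,(2V\cdot\nabla w+(d-1)\chi w)$ is bounded by $C\|u\|^2$. If $\delta$ is small, then
\begin{align*}
I'&=\int\big((d-1)\chi\rho-\dot\rho\big)|\partial_tw|^2+\int\dot A\nabla w\cdot\nabla w-(d-1)\int A\nabla w\cdot\nabla(\chi w)\\
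&\leq-\frac12\int_{|x|<\delta}\mathbf e+C\int_{\delta<|x|<2\delta}(\mathbf e+|w|^2)\ .
\end{align*}
We choose the sets $\{|x|<2\delta\}$ of the various vertices disjoint, and call $\mathcal N$ the union of the sets $\{|x|<\delta\}$. Integrating in time and summing, we get
\[
T\|u\|^2\leq C\|u\|^2+C\int_0^T\int_{\Omega\setminus\mathcal N}(\mathbf e+|w|^2)\ ,
\]
with $C$ independent of $T$. It remains to take $T$ large.\fin

\subsection{Proof of Theorems 1.1, 1.2 and 2.1}

\subsubsection{Proof of the spectral inequalities}

It is enough to consider $\Lambda\geq1$ and $u=\sum_{\lambda_j\leq\Lambda}a_j\Phi_j$ with $\|u\|=1$. The function
\[
U(s,x)=\sum_{\lambda_j\leq\Lambda}\frac{\sinh(\sqrt{\lambda_j}\,s)}{\sqrt{\lambda_j}}\,a_j\Phi_j(x)
\]
is a solution in $\R^n$. It is entire in $s$, with $\|U(s,\cdot)\|\leq|s|e^{|s|\sqrt\Lambda}$. By (2.1.1), $|U|\leq M:=Ce^{3\sqrt\Lambda}$ for $-2<s<2$.

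The set $\omega$ contains an open set $\omega'$ which, in a chart, is a ball where the coefficients are Lipschitz. On $\{0\}\times\omega'$ we have $U=0$ and $\partial_sU=u$. The interior H\"older stability of the Cauchy problem for Lipschitz coefficients \cite[Theorem 1.7]{ARRV}, followed by (2.1.1), gives a ball $B_0\Subset(0,1)\times\omega'$ and constants $C>0$, $\theta\in(0,1)$, independent of $u$ and $\Lambda$, such that
\begin{equation}
\sup_{B_0}|U|\leq C\|u\|_{L^2(\omega)}^\theta M^{1-\theta}\ .\tag{2.4.1}
\end{equation}
We use this ball in the definition of $\mathcal X_\tau$.

For Theorem 1.1, let $\Omega'$ be $\Omega$ minus small closed balls centered at the vertices and contained in the interior of $\mathcal N$. By Propositions 2.1 and 2.2 and a finite covering, there is $\gamma\in(0,1)$ such that all points of $[-1,1]\times\overline{\Omega'}$ are $\gamma$-small. Any $\gamma<1$ such that $K(p)<1/\gamma$ at all inner edge points will do. If $K(p)<2$ at all of them, the finite covering provides some $\gamma>1/2$. For Theorem 1.2, Proposition 2.3 allows $\Omega'=\Omega$ and any $\gamma<1$. In that case the inequality of Proposition 2.4 holds with $\mathcal N=\emptyset$ and $T=1$, by conservation of energy. In both cases, we have to prove (1.2) with $\sigma=1/(2\gamma)$.

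Suppose that $\|u\|_{L^2(\omega)}\leq e^{-C_*\Lambda^\sigma}$, with $C_*$ large. By (2.4.1), $U/M\in\mathcal X_\tau$ for $\tau=\theta C_*\Lambda^\sigma/2$. Therefore
\[
\|U(s,\cdot)\|_{L^2(\Omega')}\leq CMe^{-c\tau^\gamma}\qquad\text{for }s\in[-1,1]\ .
\]
The two-constants theorem in the disc $|s|<T+2$, slit along $[-1,1]$, gives
\[
\|U(s,\cdot)\|_{L^2(\Omega')}\leq Ce^{C\sqrt\Lambda-c\tau^\gamma}\qquad\text{for }s\in\mathbb C\ ,\ |s|\leq T+1\ .
\]
Now $w(t)=-iU(it,\cdot)$. By the Cauchy inequalities, $w$, $\partial_tw$ and $\partial_t^2w$ obey a bound of the same form in $L^2(\Omega')$ for $0\leq t\leq T$. So does $\nabla w$ in $L^2(\Omega\setminus\mathcal N)$, by the Caccioppoli inequality for $\dv(A\nabla w)=\rho\,\partial_t^2w$. Proposition 2.4 then yields
\[
1\leq C\exp\Big(\big(C-c(\theta C_*/2)^\gamma\big)\sqrt\Lambda\Big)\ .
\]
This is false if $C_*$ is large enough, independently of $u$ and $\Lambda$. Hence $\|u\|_{L^2(\omega)}\geq e^{-C_*\Lambda^\sigma}$, which is (1.2).\fin

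\subsubsection{Proof of Theorem 2.1}

Here $\|\cdot\|_2$ is the $L^2$ norm, and the constants depend only on $n$ and $L$.

\medskip\noindent\textit{First step. Functions supported in one piece.} Let $v\in H^2$ have compact support in a piece. We recall the classical computation (see \cite[Chapter VIII]{H}), because we need uniform constants. Put $w=e^{t\varphi}v$, $b=\A\nabla\varphi$, $g=b\cdot\nabla\varphi$, and
\[
\mathcal Sw=\dv(\A\nabla w)+t^2gw\ ,\qquad\mathcal Aw=b\cdot\nabla w+qw\ ,
\]
where $q$ is the Lipschitz function given by $2q=\operatorname{tr}(\A\varphi'')+2H(\nabla\varphi)-1/L$. Then $-e^{t\varphi}\QQ v=\mathcal Sw-2t\mathcal Aw+O(t|w|)$. Since $Db=\A\varphi''+O(\varepsilon)$, integrations by parts give
\begin{align*}
-2\int\mathcal Sw\,\mathcal Aw={}&2\int\varphi''(\A\nabla w,\A\nabla w)+2t^2\int\varphi''(b,b)w^2\\
&+\int\big(2q-\operatorname{tr}(\A\varphi'')\big)\big(\A\nabla w\cdot\nabla w-t^2gw^2\big)+\mathcal E\\
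={}&\int\Big(2H(\nabla w)+2H(\nabla\varphi)-\frac1L\Big)\A\nabla w\cdot\nabla w+\frac{t^2}L\int gw^2+\mathcal E\ ,
\end{align*}
with $|\mathcal E|\leq C(\varepsilon+1/t)\int(|\nabla w|^2+t^2w^2)$. By (2.2.1), the quadratic form in $\nabla w$ is at least $c|\nabla w|^2-C|b\cdot\nabla w|^2$. We insert this in
\[
\|\mathcal Sw-2t\mathcal Aw\|_2^2\geq4t^2\|\mathcal Aw\|_2^2-4t\int\mathcal Sw\,\mathcal Aw\ ,
\]
and use $|b\cdot\nabla w|\leq|\mathcal Aw|+C|w|$. For $\varepsilon$ small and $t$ large, we obtain
\begin{equation}
t^{1/2}\|e^{t\varphi}(|\nabla v|+t|v|)\|_2\leq C\|e^{t\varphi}\QQ v\|_2\ .\tag{2.4.2}
\end{equation}
By interior $H^2$ regularity, this proves the theorem when there is one piece.

Suppose now that there are two pieces, and let $v,f,F$ be as in the theorem. Call $\mathcal F$ the norm on the right-hand side of the theorem, and put
\[
N_a=\big\|e^{t\varphi-at|X_n|}(|\nabla v|+t|v|)\big\|_2\qquad\text{for }a\geq0\ .
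\]
Apply (2.4.2) on each side to $\chi(t|X_n|)v$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The commutator is supported in $\{|X_n|\leq2/t\}$ and bounded by $Ct(|\nabla v|+t|v|)$. Thus
\begin{equation}
t^{1/2}N_0\leq C\mathcal F+Ce^{2a}\,tN_a\ .\tag{2.4.3}
\end{equation}

\medskip\noindent\textit{Second step. The layer around the interface.} The valley condition is used through the next lemma, whose proof is given in Section 2.4.4.

\stm{Lemma 2.4}{Let $\A$ be constant on each half-space $\{\pm X_n>0\}$, with $L^{-1}I\leq\A\leq LI$. Let $\ell$ be continuous, linear on each half-space, with $|\nabla\ell|\leq L$ and $\pm\A\nabla\ell\cdot\nu\geq1/L$ on $\{\pm X_n>0\}$. There are $C_1>c_1>0$ and $C$, depending only on $n$ and $L$, such that
\[
t\big\|e^{t\ell-C_1t|X_n|}(|\nabla v|+t|v|)\big\|_2\leq C\big\|e^{t\ell-c_1t|X_n|}(|f|+t|F|)\big\|_2
\]
for all $t>0$ and all compactly supported $v\in H^1(\R^n)$ and $f,F\in L^2(\R^n)$ with $\QQ v=f+\dv F$.}

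Cover $B_{3/4}\cap\{|X_n|\leq t^{-1/2}/2\}$ by balls $B(X^i,t^{-1/2})$ centered on the interface, whose doubles have bounded overlap. Let $\chi_i$ be equal to $1$ on the $i$-th ball and supported in its double, with $|\nabla\chi_i|\leq Ct^{1/2}$. Let $\A^i$ and $\ell_i$ be the one-sided values of $\A$ and the one-sided differentials of $\varphi$ at $X^i$. On the support of $\chi_i$,
\[
|\A-\A^i|\leq Ct^{-1/2}\ ,\qquad t\varphi(X)=t\varphi(X^i)+t\ell_i(X-X^i)+O(1)\ .
\]
Moreover $-\dv(\A^i\nabla(\chi_iv))=f_i+\dv F_i$, with
\[
f_i=\chi_if-(F+\A\nabla v)\cdot\nabla\chi_i\ ,\qquad F_i=\chi_iF-v\A\nabla\chi_i+(\A-\A^i)\nabla(\chi_iv)\ .
\]
So $|f_i|+t|F_i|\leq C(|f|+t|F|)+Ct^{1/2}(|\nabla v|+t|v|)$. We apply Lemma 2.4 to each $\chi_iv$ and sum the squares. In the region $|X_n|\geq t^{-1/2}/2$, we simply use $te^{-(C_1-c_1)t|X_n|}\leq C$. The result is
\begin{equation}
tN_{C_1}\leq C\mathcal F+Ct^{1/2}N_{c_1}\ .\tag{2.4.4}
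\end{equation}

\medskip\noindent\textit{Third step. Absorption.} For any $D>0$, splitting at $|X_n|=D/t$ gives $N_{c_1}\leq e^{C_1D}N_{C_1}+e^{-c_1D}N_0$. If $t$ is large in terms of $D$, (2.4.4) becomes
\[
tN_{C_1}\leq C\mathcal F+Ce^{-c_1D}\,t^{1/2}N_0\ ,
\]
with $C$ independent of $D$. Insert this in (2.4.3) with $a=C_1$, and fix $D$ large. We get $t^{1/2}N_0\leq C\mathcal F$, as desired.\fin

\subsubsection{Proof of Lemma 2.3}

The two components of $M_j^{-1/2}y$ are linear forms on $\R^n$ which are orthonormal for $\A_j$. Completing them to an orthonormal basis, we get linear coordinates in which $\A_j=I$. Properties $(i)$ and $(ii)$ are invariant under this change. Let $r=|y|_j$ and $\theta\in[0,\alpha_j]$ be the polar coordinates of $M_j^{-1/2}y$, with $\theta=0$ on the side directed by $e_{j-1}$. On $\overline{\Sigma_j}$ we take
\[
\phi=\big(re^{G_j(\theta)}\big)^K\ ,\qquad G_j'=\tan\beta_j\ ,
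\]
where $\beta_j$ is smooth and
\begin{equation}
|\beta_j|<\pi/2\ ,\qquad\beta_j'>-K\ ,\qquad\beta_j(0)>0>\beta_j(\alpha_j)\ .\tag{2.4.5}
\end{equation}
The last condition is $(ii)$.

The unit vector $e=\nabla\phi/|\nabla\phi|$ has radial and angular components $\cos\beta_j$ and $\sin\beta_j$, and $|\nabla\phi|=K\phi/(r\cos\beta_j)$. Hence
\[
\phi''(e,e)=e\cdot\nabla|\nabla\phi|=\frac{K\phi}{r^2}\Big(K-1+(K+\beta_j')\tan^2\beta_j\Big)\ ,\qquad
\Delta\phi=\frac{K\phi}{r^2}\,\frac{K+\beta_j'}{\cos^2\beta_j}\ .
\]
Both quantities are positive, as $K>1$. Let $\xi\in\R^n$ be a unit vector orthogonal to $e$, and let $\mu\in[0,1]$ be the squared length of its projection on the plane of the first two coordinates. Then
\[
H(\xi)+H(\nabla\phi)=(1-\mu)\,\phi''(e,e)+\mu\,\Delta\phi>0\ ,
\]
which is $(i)$.

It remains to make $\phi$ continuous. On the ray directed by $e_j$, this means
\[
\ln|e_j|_j+G_j(\alpha_j)=\ln|e_j|_{j+1}+G_{j+1}(0)\ .
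\]
At a boundary edge point, these equations only determine the constants $G_2(0),\dots,G_N(0)$ from $G_1(0)$. At an inner edge point, they can be solved if and only if
\begin{equation}
\sum_{j=1}^N\int_0^{\alpha_j}\tan\beta_j\,d\theta=-h\ .\tag{2.4.6}
\end{equation}
The functions satisfying (2.4.5) form a convex set, invariant under $\beta\mapsto-\beta(\alpha_j-\cdot)$. So the values of $\int_0^{\alpha_j}\tan\beta_j$ fill an interval symmetric about $0$. This convex set contains $K'(\alpha'-\theta)$ for $0<K'<\min(K,\pi/(2\alpha_j))$ and $0<\alpha'<\alpha_j$. Letting $\alpha'$ and $K'$ tend to their upper limits, we see that the interval contains $(-D_j,D_j)$, where $D_j=\int_0^{\alpha_j}\tan(K\theta)\,d\theta\in(0,+\infty]$. Each $D_j$ is nondecreasing in $K$, so $K>K(p)$ implies $|h|<\sum_jD_j$. Thus (2.4.6) can be satisfied.\fin

\subsubsection{Proof of Lemma 2.4}

By scaling, we take $t=1$. Write $X=(X',X_n)$. In each half-space we perform the shear which fixes the interface and sends $\A\nu/(\A\nu\cdot\nu)$ to $\nu$. It preserves $X_n$ and the volume. In the new variables,
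\[
\A=\operatorname{diag}(\A'_\pm,a_\pm)\ ,\qquad\ell=\eta\cdot X'+\gamma_\pm|X_n|\ ,\qquad\gamma_\pm\geq L^{-2}=:3c_1\ .
\]
Put $x=X_n$, $\zeta=\xi+i\eta$ with $\xi\in\R^{n-1}$, and $\hat v(x)=\int e^{-i\zeta\cdot X'}v(X',x)\,dX'$. Define $k_\pm$ by $a_\pm k_\pm^2=\A'_\pm\zeta\cdot\zeta$ and $\operatorname{Re}k_\pm\geq0$. The equation becomes
\begin{equation}
p=a\hat v'+\hat F_n\ ,\qquad p'=ak^2\hat v-\tilde f\ ,\qquad\tilde f=\hat f+i\sum_{l<n}\zeta_l\hat F_l\ ,\tag{2.4.7}
\end{equation}
where $\hat v$ and $p$ are continuous on $\R$ and have compact support. Let $G=\|e^{2c_1|x|}(|\hat f|+|\hat F|)\|_{L^2(\R)}$. By the Plancherel theorem, it is enough to prove that, uniformly in $\xi$,
\begin{equation}
\big\|e^{-C|x|}\big(|\hat v'|+(1+|\xi|)|\hat v|\big)\big\|_{L^2(\R)}\leq CG\ .\tag{2.4.8}
\end{equation}

There is $C_0$ such that $\operatorname{Re}(ak^2)\geq c(1+|\xi|)^2$ for $|\xi|\geq C_0$. For these $\xi$, (2.4.8) follows by multiplying the second equation of (2.4.7) by $\overline{\hat v}$, integrating over $\R$ and taking real parts.

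Let now $|\xi|\leq C_0$, so that $k_\pm$ are bounded. If $w''=k^2w$ on one of the half-lines, then $(pw-a\hat vw')'=-\tilde fw+\hat F_nw'$ there. If in addition $|w|+|w'|\leq C(1+|x|)e^{c_1|x|}$, integration over that half-line gives
\begin{equation}
|p(0)w(0)-a_\pm\hat v(0)w'(0)|\leq CG\ .\tag{2.4.9}
\end{equation}
The choices $w=e^{-k_+x}$ for $x>0$ and $w=e^{k_-x}$ for $x<0$ yield
\[
|p(0)+a_+k_+\hat v(0)|+|p(0)-a_-k_-\hat v(0)|\leq CG\ .
\]
If $\operatorname{Re}k_+\geq c_1$, then $|a_+k_++a_-k_-|\geq c$, and subtraction gives $|\hat v(0)|\leq CG$. If $\operatorname{Re}k_+<c_1$, the function $w=\sinh(k_+x)/k_+$, equal to $x$ when $k_+=0$, is allowed in (2.4.9) and gives the same bound. In both cases $|\hat v(0)|+|p(0)|\leq CG$. The Gronwall lemma for (2.4.7) now gives $|\hat v(x)|+|p(x)|\leq Ce^{C|x|}G$, and (2.4.8) follows.\fin

\section{Applications of the spectral inequality}

Both applications use only (1.2), and the arguments are standard.

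\subsection{Null controllability of the heat equation}

We use the following abstract result (see \cite[Theorem 3.4 and its proof]{BP}, and \cite{Mi} for the cost).

\stm{Theorem 3.1}{Let $P$ be a positive self-adjoint operator in $L^2(\Omega)$ with compact inverse, whose orthonormal eigenfunctions satisfy (1.2) with $\sigma\in(0,1)$. Let $E\subset(0,T)$ have positive measure. Every $y^0\in L^2(\Omega)$ can be driven to zero at time $T$ by a control $f\in L^2(\omega\times E)$ in $y'+Py=1_{\omega\times E}f$. If $E=(0,T)$, one can achieve $\|f\|_{L^2}\leq C\exp(CT^{-\sigma/(1-\sigma)})\|y^0\|_{L^2}$.}

\noindent Proof of Theorem 1.3 .- The operator $P=\rho^{1/2}\PP\rho^{-1/2}$ is self-adjoint in $L^2(\Omega)$, with orthonormal eigenfunctions $\rho^{1/2}\Phi_j$. By Theorem 1.1 or Theorem 1.2, they satisfy (1.2) with $\sigma<1$. The function $\tilde y=\rho^{1/2}y$ solves $\tilde y'+P\tilde y=1_{\omega\times E}\,\rho^{-1/2}f$, so Theorem 3.1 applies.\fin

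\subsection{Logarithmic decay of damped waves}

\noindent Proof of Theorem 1.4 .- Let $k\in\R$ and let $v\in D(\PP)$ be complex valued. The component of $v$ on the eigenvalues larger than $k^2+1$ has norm at most $\|(\PP-k^2)v\|$. Applying (1.2) to the other component, we get
\[
\|v\|\leq Ce^{C|k|^{2\sigma}}\big(\|(\PP-k^2)v\|+\|1_\omega v\|\big)\ .
\]
If $(\PP-k^2+ik1_\omega)v=g$, the imaginary part of the scalar product with $v$ gives $|k|\,\|1_\omega v\|^2\leq\|g\|\,\|v\|$. Hence $g=0$ forces $v=0$ when $k\neq0$, and
\begin{equation}
\|v\|\leq Ce^{C|k|^{2\sigma}}\|g\|\qquad\text{for }|k|\geq1\ .\tag{3.2.1}
\end{equation}

The operator $\mathcal G(v,v_1)=(v_1,-\PP v-1_\omega v_1)$, with domain $D(\PP)\times H_0^1(\Omega)$, generates a contraction semigroup for the energy norm. It is invertible and has compact resolvent. The equation $(ik-\mathcal G)(v,v_1)=(g_0,g_1)$ amounts to $v_1=ikv-g_0$ and to the equation above with $g=g_1+(ik+1_\omega)g_0$. So $\mathcal G$ has no spectrum on $i\R$. Since $\|\nabla v\|^2\leq C(k^2\|v\|^2+\|g\|\,\|v\|)$, (3.2.1) yields
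\[
\|(ik-\mathcal G)^{-1}\|\leq Ce^{C|k|^{2\sigma}}\qquad\text{for all }k\in\R\ .
\]
For a bounded semigroup, such a resolvent bound implies $\|e^{t\mathcal G}\mathcal G^{-1}\|\leq C(\ln(2+t))^{-1/(2\sigma)}$, by the theorem of Batty and Duyckaerts \cite{BD}. This is the assertion.\fin

\end{document}
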